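\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\begin{center}
{\Large\bf Semi-Invariant Terms beyond the Chern-Simons Family\\[1ex]
for Gauged Non-Linear $\sigma$-Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the terms that are gauge-invariant up to a total derivative in sigma models gauged by an arbitrary finite-dimensional Lie algebra, acting in an arbitrary way on the target. For cosets with compact or semi-simple isotropy, Henneaux and Wilch found that only Chern-Simons terms occur, and hence nothing in even dimensions. We show that general cosets carry further terms in every dimension $n\geq3$, in particular in every even dimension $n\geq4$, and none in two dimensions. We give an exact criterion in four dimensions and exhibit a de~Wit-Hull-Ro\v{c}ek term that is not equivalent to any strictly invariant Lagrangian. We also construct even-dimensional Wess-Zumino-Witten terms that can be gauged although they cannot be made invariant under the rigid symmetry, even locally.
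\end{abstract}

\section{Introduction}

For an action to be gauge-invariant it is enough that its Lagrangian vary by a divergence. Such a Lagrangian is called semi-invariant. It is called trivial if it becomes strictly invariant when a suitable divergence is added. The standard non-trivial examples are the Chern-Simons terms \cite{DJT}. In Yang-Mills theory with a reductive gauge algebra and linearly transforming matter, they are the only Poincar\'e-invariant ones \cite{DVTV,BDK,DVHTV,BBH}.

Scalars that transform non-linearly offer more possibilities. De~Wit, Hull and Ro\v{c}ek \cite{dHR} constructed even-dimensional semi-invariant terms for non-semi-simple gauge groups, of a type that occurs in gauged supergravity \cite{dLVP,DeRydt}. Henneaux and Wilch proved that these terms are trivial when the target is the gauge group itself \cite{HW1}. They then proved \cite{HW2} that on a coset $G/H$ with $H$ compact or semi-simple, every semi-invariant term is locally equivalent to a Chern-Simons term for $H$. They deduced that an even-dimensional Wess-Zumino-Witten (WZW) term can be gauged only if it can locally be made strictly invariant under rigid transformations. They left open the case of other isotropy groups, and the patching of orbits of different types.

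A related line of work concerns the gauging of WZW terms \cite{HS,JJMO} and its formulation in equivariant cohomology \cite{Witten,Wu,FS}; see \cite{GPU} for non-compact groups and \cite{BK} for explicit formulas on cosets. In particular, Figueroa-O'Farrill and Stanciu \cite{FS} recognised the terms of \cite{dHR} as equivariant cocycles. That approach works with exterior products of $A$, $dA$ and forms on the target. It does not tell us whether general local Lagrangians provide further terms, or make some of the known ones trivial.

In this paper we remove all the hypotheses on the gauge algebra and on its action. Theorem~\ref{main} expresses the space of semi-invariant terms, with any number of derivatives, through the cohomology of the Cartan complex of the target. It holds globally and needs no slices or strata. Theorem~\ref{coset} evaluates this space for reductive cosets in all dimensions, and for all cosets in two and four dimensions.

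The Chern-Simons terms turn out not to be the complete answer. Theorem~\ref{new} gives other terms in every dimension $n\geq3$, among them a non-trivial de~Wit-Hull-Ro\v{c}ek term. Theorem~\ref{wzw} shows that the gauging criterion of \cite{HW2} fails for general cosets in every even dimension $n\geq4$. To our knowledge these are the first even-dimensional, Poincar\'e-invariant terms of a gauged coset model that are shown to be non-trivial locally in field space.

Our method avoids computing the cohomology of the BRST differential, which is where reductivity is normally used. It relies instead on the action of spacetime vector fields on semi-invariant terms.

\section{Description of the Models}

Spacetime is $\R^n$. Let $\g$ be any finite-dimensional real Lie algebra, with $[T_a,T_b]=f^c_{ab}T_c$. It acts on a manifold $M$ by vector fields $\Omega_a$ with $[\Omega_a,\Omega_b]=f^c_{ab}\Omega_c$. The fields are a connection $A=A^a_\mu T_a\,dx^\mu$, scalars $\phi$ with values in $M$, and possibly bosonic or fermionic matter fields $y$ in a linear representation of $\g$. The gauge transformations are
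\begin{equation}
\delta_\epsilon A=d\epsilon+[A,\epsilon],\qquad
\delta_\epsilon\phi=\epsilon^a\Omega_a(\phi),\qquad
\delta_\epsilon y=-\epsilon\, y .
\end{equation}
We write $F=dA+\frac12[A,A]$ and $D\phi=d\phi-A^a\Omega_a$. Products of forms are exterior products.

A \emph{local form} is a form on spacetime whose coefficients are smooth in $\phi$ and polynomial, of bounded degree, in $A_\mu$, $y$ and finitely many derivatives of the fields. It must be defined on the whole of $M$. It has no explicit $x$-dependence; we return to this point in the conclusions.

By a \emph{coset model} we mean, as in \cite{HW2}, that $M$ is a star-shaped neighbourhood of the origin of $G/H$, with representatives $U(\phi)\in G$ and $U(0)=1$. The subalgebra $\h\subset\g$ is now arbitrary. One has $\delta_\epsilon U=-\epsilon U+Uu$, where $u(\phi,\epsilon)$ lies in $\h$ and is linear in $\epsilon$. Therefore
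\begin{equation}
\tilde A=U^{-1}(d+A)U\qquad\mbox{transforms as}\qquad
\delta_\epsilon\tilde A=du+[\tilde A,u].
\label{tilde}
\end{equation}
The coset is \emph{reductive} if $\h$ has an $\h$-stable complement in $\g$. This is automatic when $H$ is compact or semi-simple.

\section{BRST Differential and Small Algebra}

The BRST differential $\gamma$ acts on the fields as $\delta_\epsilon$ does, with $\epsilon$ replaced by the ghost $C$, and $\gamma C=-\frac12[C,C]$. It anticommutes with $d$. A local $p$-form $m$ without ghosts is
\begin{itemize}
\item \emph{invariant} if $\gamma m=0$,
\item \emph{semi-invariant} if $\gamma m+dk=0$ for some local form $k$,
\item \emph{trivial} if $m=I+dt$ with $I$ invariant and $t$ local.
\end{itemize}
Let $\cS^p$ be the space of semi-invariant $p$-forms modulo trivial ones. We want $\cS^n$.

Following \cite{DVTV}, we introduce the small algebra
\begin{equation}
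\cA=W(\g)\otimes\Omega(M),
\end{equation}
where $W(\g)$ is the free graded-commutative algebra on $A^a$ and $dA^a$. Here no bound is put on the form degree. After $C$ and $dC$ are adjoined as free generators, $\gamma$ acts on $\cA$. We recall some standard facts \cite{Cartan,FS}.

Write an element of $\cA$ in terms of $A$, $F$, $\phi$ and $D\phi$. The terms in $dC$ and in $C$ of its variation show that it is invariant exactly when it does not contain $A$ and is invariant under rigid transformations. Setting $A=0$ at fixed $F$ thus identifies the invariant subalgebra with the Cartan complex,
\begin{equation}
\cA_\inv\simeq\big(S\g^*\otimes\Omega(M)\big)^{\g},\qquad
d\simeq d_M-F^a\,i_{\Omega_a}.
\end{equation}
We denote its cohomology by $H_\g(M)$. For non-compact groups this is in general not the topological equivariant cohomology.

An element $m\in\cA$ is semi-invariant if and only if $dm\in\cA_\inv$. Indeed, $\gamma\,dm=0$ says that $\gamma m$ is closed, and a closed element linear in the contractible pairs $(C,dC)$ is exact. The semi-invariant elements of degree $p$ of $\cA$, modulo the trivial ones, therefore form the space
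\begin{equation}
\cH^p=H^p(\cA/\cA_\inv).
\end{equation}
An invariant one-form $dm$ has $\Omega_am=0$, so $\cH^0=0$.

The pairs $(A,dA)$ are also contractible, so $H(\cA)$ is the de~Rham cohomology $H(M)$. This gives the exact sequence
\begin{equation}
H^p_\g(M)\to H^p(M)\to\cH^p\xrightarrow{\ m\mapsto dm\ }
H^{p+1}_\g(M)\to H^{p+1}(M).
\label{exact}
\end{equation}
In particular $\cH^p\simeq H^{p+1}_\g(M)$ when $M$ is contractible. If $\omega\in\cA_\inv$ is closed and reduces to $dB$ for $A=dA=0$, a solution of $dm=\omega$ is given by the transgression formula
\begin{equation}
m=B+\int_0^1 ds\;A^a\,\frac{\partial\omega}{\partial F^a}(F_s,\phi,D_s\phi),
\label{trans}
\end{equation}
where $F_s$ and $D_s$ are built from $sA$.

\section{$\gamma$-cocycles modulo $d$}

We now pass from $\cA$ to general local forms.

\begin{theorem}\label{main}
For any $\g$, any action on $M$, any matter fields and $0\leq p\leq n$, multiplication by constant forms gives an isomorphism
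\begin{equation}
\bigoplus_{j=0}^{p}\Lambda^j(\R^n)^*\otimes\cH^{p-j}\;\simeq\;\cS^p .
\label{iso}
\end{equation}
In particular, the Lorentz-invariant classes of semi-invariant Lagrangians form the space $\cH^n$ of (\ref{exact}).
\end{theorem}

The last assertion follows from the first, because $\Lambda^j(\R^n)^*$ contains Lorentz invariants only for $j=0$ and $j=n$, and $\cH^0=0$. The terms with $j>0$ are of the type considered in \cite{CFJ}.

\subsection*{Forms linear in an auxiliary field}

Let $f^r$ be additional fields. We call a local form $f$-linear if it is linear and homogeneous in the $f^r$ and their derivatives. The first two parts of the following lemma are the usual algebraic Poincar\'e lemma (see \cite{BBH}). We recall the proof in order to follow the invariance properties.

\begin{lemma}\label{lin}
(i) A closed $f$-linear form $w$ of degree $q<n$ equals $dt$ with $t$ $f$-linear. For $q=0$ it vanishes.

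(ii) An $f$-linear $n$-form can be written as $w=f^rE_r+dt$ with $t$ $f$-linear. The forms $E_r$, which do not contain $f$, are unique.

(iii) Suppose $\gamma f=0$. If $w$ is invariant, $t$ can be chosen invariant in (i) and (ii). Every $f$-linear semi-invariant form equals $I+dt$, with $I$ and $t$ $f$-linear and $I$ invariant.
\end{lemma}

Let $K$ be the highest order of the derivatives of $f$ in $w$. The symbol $\sigma$ of $w$ is obtained by keeping the terms of order $K$ and replacing each derivative $\partial_\mu$ acting on $f$ by a commuting variable $z_\mu$. On symbols, $d$ acts as multiplication by $z=z_\mu dx^\mu$. Put $i_\mu=\partial/\partial(dx^\mu)$ and $\iota=i_\mu\,\partial/\partial z_\mu$. Then
\begin{equation}
(z\iota+\iota z)\,\sigma=(K+n-q)\,\sigma .
\end{equation}
In both (i) and (ii) we have $z\sigma=0$. If $K+n-q>0$, let $t_1$ be the form of order $K-1$ whose only terms are those given by $\iota\sigma/(K+n-q)$. Then $w-dt_1$ has lower order than $w$, and it vanishes if $K=0$. Iterating proves (i) and the existence statement in (ii).

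If $f^rE_r=dt$, the symbol of $t$ is annihilated by $z$. The same procedure then reduces $t$ to zero modulo exact forms, so $E_r=0$. This proves uniqueness.

When $\gamma f=0$, the differential $\gamma$ acts only on the coefficients of the derivatives of $f$, so each step preserves invariance. Finally, let $w$ be a semi-invariant $f$-linear $p$-form. For $p=n$, the form $\gamma w=f^r\gamma E_r-d\gamma t$ is exact, so $\gamma E_r=0$ by uniqueness. For $p<n$, the form $dw$ is invariant and exact. Hence $dw=dI$ with $I$ invariant, by (i) if $p+1<n$ and by (ii) if $p+1=n$. Then $w-I$ is exact by (i). This proves the lemma.

\subsection*{Elimination of the matter fields}

Take a single scalar $f$ with $\gamma f=0$. The variation $\delta_fy=fy$, extended to the derivatives of $y$, commutes with $\gamma$ and $d$. If $m$ is semi-invariant, so are its homogeneous components $m_r$ of degree $r$ in $y$. Lemma~\ref{lin} shows that $\delta_fm_r$ is trivial, and on setting $f=1$ we find that $r\,m_r$ is trivial.

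Thus $m$ is equivalent to $m_0$. Conversely, a trivialisation of $m_0$ remains one when $y$ is set to zero. We may therefore drop the matter fields.

\subsection*{The action of $GL(n)$}

The group $GL(n)$ acts on the spacetime indices of local forms and commutes with $d$ and $\gamma$. Its generators are the derivations $\rho^\mu_\nu$ that act on each lower index by $\rho^\mu_\nu X_\sigma=\delta^\mu_\sigma X_\nu$, and on the differentials by $\rho^\mu_\nu dx^\sigma=-\delta^\sigma_\nu dx^\mu$.

Each local form generates a finite-dimensional tensor representation, which is completely reducible. Hence there is a projector $\Pi$ on the $GL(n)$-invariant forms that commutes with $d$ and $\gamma$. Moreover $m-\Pi m$ is a sum of terms $\rho^\mu_\nu m'$, with $m'$ in the representation generated by $m$. If $m$ is semi-invariant, so is each $m'$.

By the first fundamental theorem of invariant theory \cite{Weyl}, used here as in \cite{ABP}, a $GL(n)$-invariant form is obtained by contracting every lower index with a $dx$. Derivatives commute and the $dx$'s anticommute, so only $A$, $dA$, $\phi$, $d\phi$, $C$ and $dC$ can occur.

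These generators satisfy no relation beyond graded commutativity in form degree at most $n$. Indeed, their values at a point are independent and can be rescaled separately. A monomial of degree at most $n$ is non-zero, as one sees by assigning different coordinate directions to its factors.

We conclude that \emph{in degree at most $n$, the $GL(n)$-invariant local forms are exactly the elements of the small algebra}. Applying $\Pi$ to the defining equations, we also see that such a form is semi-invariant, or trivial, as a local form if and only if it is so within $\cA$.

\subsection*{Surjectivity}

Let $m$ be a semi-invariant $p$-form, and let $\zeta^\nu$ be an auxiliary vector field with $\gamma\zeta=0$. The Lie derivative of the fields,
\begin{equation}
\lambda_\zeta\phi=\zeta^\nu\partial_\nu\phi,\qquad
\lambda_\zeta A_\mu=\zeta^\nu\partial_\nu A_\mu+\partial_\mu\zeta^\nu A_\nu,\qquad
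\lambda_\zeta C=\zeta^\nu\partial_\nu C,
\end{equation}
extends to a derivation that annihilates $dx$ and commutes with $\partial_\mu$ and $\gamma$. Since $dm$ is invariant, the $\zeta$-linear form
\begin{equation}
w=\lambda_\zeta m-d(\zeta^\nu i_\nu m)-\zeta^\nu i_\nu\,dm
\end{equation}
is semi-invariant. Up to terms with two or more derivatives of $\zeta$,
\begin{equation}
\lambda_\zeta m=\zeta^\nu\partial_\nu m+\partial_\mu\zeta^\nu\,(\rho^\mu_\nu m+dx^\mu i_\nu m),
\qquad\mbox{so that}\qquad
w=\partial_\mu\zeta^\nu\,\rho^\mu_\nu m .
\end{equation}
By Lemma~\ref{lin}, $w=I+dt$ with $I$ invariant. Expand $I=\zeta^\nu I_\nu+\partial_\mu\zeta^\nu I^\mu_\nu+\cdots$, and likewise $t$. The coefficients of $\zeta^\nu$ and $\partial_\mu\zeta^\nu$ give
\begin{equation}
I_\nu+dt_\nu=0,\qquad
\rho^\mu_\nu m=dx^\mu\,t_\nu+I^\mu_\nu+dt^\mu_\nu .
\label{key}
\end{equation}
The first equation shows that $\gamma t_\nu$ is closed. It is linear in $C$ and has degree $p-1<n$, so it is exact by Lemma~\ref{lin}(i). Hence $t_\nu$ is semi-invariant. The second equation then says that $\rho^\mu_\nu m$ is equivalent to $dx^\mu$ times a semi-invariant $(p-1)$-form.

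It follows that every semi-invariant $p$-form $m$ is equivalent to $\Pi m\in\cA$ plus a sum of terms of this kind. Multiplication by $dx^\mu$ preserves triviality, and $\cS^0=0$. Induction on $p$ shows that (\ref{iso}) is onto.

\subsection*{Injectivity}

Suppose that $\sum_Jdx^J m_J=I+dt$, where $J$ runs over the subsets of the coordinates, $I$ is invariant, and each $m_J\in\cA$ is semi-invariant. Fix $J$ and perform three operations:
\begin{enumerate}
\item Restrict to fields and ghosts that are independent of $x^\mu$, with $A_\mu=0$, for all $\mu\in J$.
\item Apply $\prod_{\mu\in J}i_\mu$.
\item Apply the projector $\Pi$ of the remaining $n-|J|$ dimensions.
\end{enumerate}
The composite operation commutes up to a sign with $d$ and $\gamma$. The second step removes the terms $dx^{J'}m_{J'}$ for which $J'$ does not contain $J$. The third removes those for which $J'$ contains $J$ strictly. We are left with $m_J=I'+dt'$, where $I'$ is invariant and $I',t'$ lie in the small algebra. The form degree is $p-|J|\leq n-|J|$, so this equation holds in $\cA$. Thus $m_J$ vanishes in $\cH^{p-|J|}$, and Theorem~\ref{main} is proved.

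\section{Coset Models}

For a coset model, $\cH^n\simeq H^{n+1}_\g(M)$ reduces to finite-dimensional linear algebra. Let $\nn=(\g/\h)^*\subset\g^*$, let $\tilde F$ be the curvature of $\tilde A$, and let $\bar A=\tilde A$ mod $\h$.

By (\ref{tilde}), every $\h$-invariant polynomial in $\tilde F$ and $\bar A$ belongs to $\cA_\inv$. There are no other elements. Indeed, by transitivity an element of the Cartan complex is determined by its value at the origin, and this value is $\h$-invariant. Hence
\begin{equation}
\cA_\inv\simeq(S\g^*\otimes\Lambda\nn)^\h,\qquad d=\kappa+d_0 .
\label{rel}
\end{equation}
Here $d_0$ preserves the degree in $\tilde F$, and $\kappa$ is the Koszul differential that sends $\bar A$ to $\tilde F$ mod $\h$. On (\ref{rel}) one has $\kappa^2=d_0^2=\kappa d_0+d_0\kappa=0$.

On the full space $S\g^*\otimes\Lambda\nn$, the differential $\kappa$ is exact in positive exterior degree. This exactness can be lost when one takes $\h$-invariants, and that is the source of the new terms.

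\begin{theorem}\label{coset}
For a coset model the following statements hold.

(a) If the coset is reductive, $\cH^n$ vanishes for even $n$. For odd $n$ it is $(S^{(n+1)/2}\h^*)^\h$, represented by the Chern-Simons terms for $\h$.

(b) One always has $\cH^2=0$. If $\dim G/H\leq2$, then $\cH^n=0$ for all even $n$.

(c) One has $\cH^4\simeq\mathcal Z/\mathcal B$, where
\begin{align}
\mathcal Z&=\big\{c\in(S^2\g^*\otimes\nn)^\h:\ \kappa c=0,\ \
d_0c\in\kappa\big[(\g^*\otimes\Lambda^3\nn)^\h\big]\big\},\\
\mathcal B&=\kappa\big[(\g^*\otimes\Lambda^2\nn)^\h\big]+d_0\big[(S^2\g^*)^\h\big].
\end{align}
The element $c$ is the part of $dm$ quadratic in $\tilde F$. The space $\mathcal Z/\mathcal B$ is a subquotient of the Lie algebra cohomology $H^1(\h,\Lambda^3\nn)$.
\end{theorem}

Part (a) follows from a known reduction \cite{Cartan,DV}, which we state in the form needed below.

\begin{lemma}\label{red}
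Let $\h\subset\kk\subset\g$, where $\kk$ has a $\kk$-stable complement in $\g$, and let $\h$ act on a manifold $N$. The subcomplexes of $W(\g)\otimes\Omega(N)$ and of $W(\kk)\otimes\Omega(N)$ that are invariant under $\h$-gauge transformations have the same cohomology.
\end{lemma}

Write $\tilde A=v+w$, with $v$ in $\kk$ and $w$ in the complement. Under $\h$-gauge transformations, $\delta v=du+[v,u]$ and $\delta w=[w,u]$. The antiderivation that sends $dw$ to $w$ and annihilates the other generators commutes with these transformations. Its anticommutator with $d$ counts $w$ and $dw$. So only the elements independent of $w$ and $dw$ contribute to the cohomology, which proves the lemma. Taking $\kk=\h$ and $N$ a point gives (a).

For (b) and (c), observe that $\kappa$ is injective on $\Lambda^q\nn$ for $q>0$. Suppose that $c_1\in(\g^*\otimes\Lambda^q\nn)^\h$, with $q>0$, satisfies $\kappa c_1=0$. Then $c_1=\kappa\eta$ for a unique $\eta\in\Lambda^{q+1}\nn$, and uniqueness makes $\eta$ invariant.

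As a consequence, \emph{a cocycle of degree at least three that is at most linear in $\tilde F$ is exact}. Subtracting $d\eta$ leaves a cocycle in $\Lambda^{q+2}\nn$, which is annihilated by $\kappa$ and so vanishes. Every cocycle of degree three is of this type, so $\cH^2=0$.

If $\dim\nn\leq2$, an odd cocycle lies in $S\g^*\otimes\nn$ and equals $\kappa\eta$ with $\eta\in S\g^*\otimes\Lambda^2\nn$. Again $\eta$ is unique, hence invariant, and $d_0\eta=0$ because $\Lambda^3\nn=0$. This proves (b).

In degree five, write $\omega=c+c_1+c_0$ according to the degree in $\tilde F$. The cocycle condition reads
\begin{equation}
\kappa c=0,\qquad d_0c+\kappa c_1=0,\qquad d_0c_1+\kappa c_0=0,\qquad d_0c_0=0 .
\end{equation}
The first two equations say that $c\in\mathcal Z$. They imply $\kappa d_0c_1=0$, so the third can be solved for an invariant $c_0$. Then $\kappa d_0c_0=0$, which gives the fourth. Coboundaries have $c\in\mathcal B$. Conversely, if $c\in\mathcal B$, then $\omega$ is cohomologous to a cocycle at most linear in $\tilde F$, and is exact. Thus $\cH^4\simeq\mathcal Z/\mathcal B$.

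Finally, any $c\in\mathcal Z$ equals $\kappa\eta$ for some $\eta\in\g^*\otimes\Lambda^2\nn$, not necessarily invariant and unique up to $\kappa\Lambda^3\nn$. For $u\in\h$,
\begin{equation}
u\cdot\eta=\kappa\,\vartheta(u)
\label{obs}
\end{equation}
with a unique $\vartheta(u)\in\Lambda^3\nn$. The map $\vartheta$ is a one-cocycle of $\h$. It is a coboundary exactly when $\eta$ can be chosen invariant. This proves (c).

\medskip

Lemma~\ref{red} also settles the patching of strata for proper actions. Let a connected group $G$ act properly on $M$, and let $K$ be a maximal compact subgroup. By a theorem of Abels \cite{Abels}, $M\simeq G\times_KN$ for some $K$-manifold $N$. Pull back to $G\times N$ and use $\tilde A=U^{-1}(d+A)U$, with $U\in G$, in place of $A$. Invariance under $G$-gauge transformations eliminates $U$ and $dU$. So $\cA_\inv$ is the subcomplex of $W(\g)\otimes\Omega(N)$ invariant under $K$-gauge transformations.

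By the lemma, $H_\g(M)$ is then the $K$-equivariant cohomology of $N$. If $M$ is contractible, so is $N$, and this cohomology is $(S\kk^*)^K$. Hence, \emph{for a proper action on a contractible target, the Lorentz-invariant semi-invariant terms are globally the Chern-Simons terms for $K$}, whatever the orbit types.

\section{Terms beyond the Chern-Simons Family}

\begin{theorem}\label{new}
For every $n\geq3$ there is a coset model with a non-trivial Poincar\'e-invariant semi-invariant term that is not equivalent to a Chern-Simons term for $\h$ or for $\g$. For each even $n\geq4$, the smallest dimension of a coset with such a term is three. In four dimensions there is a coset model with a non-trivial de~Wit-Hull-Ro\v{c}ek term.
\end{theorem}

\subsection*{A term in every dimension}

Put $k=n-1\geq2$. Let $\g$ have generators $K_i$, $E$, $P_i$ $(i=1,\dots,k)$, whose only non-zero brackets are
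\begin{equation}
[K_i,E]=P_i .
\end{equation}
This is the Galilei algebra without rotations, used here as an internal symmetry. Let $\h$ be spanned by $E$ and the $P_i$. Then $M=\R^k$ and $U=\exp(-\phi^iK_i)$. The components of $\tilde A=b^iK_i+\tau E+e^iP_i$ are
\begin{equation}
b^i=A^{K_i}-d\phi^i,\qquad\tau=A^E,\qquad e^i=A^{P_i}+\phi^iA^E .
\end{equation}
With $u=sE+\pi^iP_i$, equation (\ref{tilde}) gives
\begin{equation}
\delta b^i=0,\qquad\delta\tau=ds,\qquad\delta e^i=d\pi^i+s\,b^i .
\label{gal}
\end{equation}

Define $V=b^1\cdots b^k$, $\Sigma_i=\partial V/\partial b^i$ and $\Sigma_{ji}=\partial\Sigma_i/\partial b^j$, with left derivatives. From $b^i\Sigma_i=kV$ and $db^i\,\Sigma_i=dV$ we get $b^id\Sigma_i=-(k-1)\,dV$. Consider the $n$-form
\begin{equation}
m=e^i\,d\Sigma_i-(k-1)\,\tau\,V .
\label{term}
\end{equation}
It is semi-invariant, since
\begin{equation}
\delta m=d\big(\pi^i\,d\Sigma_i-(k-1)\,s\,V\big).
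\end{equation}
In four dimensions it reads
\begin{equation}
m=\varepsilon_{ijl}\,e^i\,db^j\,b^l-2\,\tau\,b^1b^2b^3 .
\label{term4}
\end{equation}
In terms of $R^i=db^i$, $T=d\tau$ and $\Theta^i=de^i+b^i\tau$, one finds
\begin{equation}
\omega=dm=\Theta^iR^j\,\Sigma_{ji}-(k-1)\,T\,V .
\label{omega}
\end{equation}

By Theorem~\ref{main}, $m$ is trivial only if $\omega=d\eta$ for some $\eta$ in (\ref{rel}). Among $b,R,T,\Theta$, only $\Theta$ varies, with $\delta\Theta^i=sR^i$. So $\eta$ is a polynomial in these forms that satisfies
\begin{equation}
R^i\,\frac{\partial\eta}{\partial\Theta^i}=0 .
\label{invar}
\end{equation}
We have $d\Theta^i=R^i\tau-b^iT$, and the term in $\tau$ drops out of $d\eta$ by (\ref{invar}). Modulo $T$, therefore, $d\eta=R^i\,\partial\eta/\partial b^i$.

The first term of (\ref{omega}) could thus only come from a term $\Theta^i\eta_i(b)$ in $\eta$. But the part of (\ref{invar}) that is linear in $R$ and free of $\Theta$ and $T$ reads $R^i\eta_i(b)=0$, so $\eta_i=0$. Hence $m$ is non-trivial.

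In even dimensions there are no Chern-Simons terms to compare with. In odd dimensions, $\omega$ vanishes on restriction to $\h$, that is for $b=R=0$, so it corresponds to no non-zero invariant polynomial of $\h$. An invariant polynomial of $\g$ is independent of $F^{P_i}$, by invariance under the $K_i$. It therefore depends only on $R$ and $T$, and subtracting it from $\omega$ does not affect the argument above.

For $n=4$, the term (\ref{term4}) spans $\cH^4$. Indeed, the $P_i$ are central, so $\vartheta(P_i)=0$ in (\ref{obs}), and $\Lambda^3\nn$ is one-dimensional.

Now add a central generator, with curvature $F^0$, to both $\g$ and $\h$. This tensors the complex (\ref{rel}) with the polynomials in $F^0$. The product of (\ref{term4}) with $(F^0)^j$ is thus non-trivial in dimension $4+2j$, with the same three scalars. Theorem~\ref{coset}(b) shows that fewer scalars do not suffice.

In these models $\h$ acts trivially on $M$, but this is not essential. Replace $\g$ by its semi-direct product with a faithful representation space, and keep $\h$. An ideal contained in $\h$ must annihilate that space, so the new action is effective. By Lemma~\ref{red}, $\cH^n$ is unchanged.

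\subsection*{A non-trivial de~Wit-Hull-Ro\v{c}ek term}

The construction of \cite{dHR} starts from functions $S_{ab}=S_{ba}$ on $M$ such that
\begin{equation}
\delta_\epsilon\big(S_{ab}F^aF^b\big)=C_{c,ab}\,\epsilon^cF^aF^b,\qquad C_{(c,ab)}=0,
\label{dhr}
\end{equation}
with constant $C_{c,ab}$. These conditions make $dS_{ab}F^aF^b$ a cocycle of the Cartan complex. The corresponding element of $\cA_\inv$ is
\begin{equation}
\omega'=d\big(S_{ab}F^aF^b\big)-C_{c,ab}A^cF^aF^b .
\end{equation}
The last term is thus closed in $W(\g)$. It is the derivative of a generalised Chern-Simons term, made of $AA\,dA$ and $AAAA$. The de~Wit-Hull-Ro\v{c}ek Lagrangian is $S_{ab}F^aF^b$ minus this term, and its derivative is $\omega'$. On a coset, Theorem~\ref{coset}(c) says that it is trivial if and only if $\omega'\in\mathcal B$.

Take $k=3$ and extend the Galilei algebra by a central generator $Q$ with $[K_1,K_2]=Q$, leaving $\h$ unchanged. Then $M=\R^4$ and $U=\exp(-\phi^iK_i-\psi Q)$. The $Q$-component $q$ of $\tilde A$ is invariant, and so is its curvature $Z=dq+b^1b^2$. Equations (\ref{gal}) still hold, so (\ref{term4}) is still semi-invariant. It is equivalent to $m'=m-2Tq\,b^3$, for which
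\begin{equation}
\omega'=dm'=\varepsilon_{ijl}\Theta^iR^jb^l-2T\big(Z\,b^3-R^3q\big).
\label{omegap}
\end{equation}
To pass to the Cartan complex we set $A=0$ at fixed $F$. This gives $R^i=F^{K_i}$, $T=F^E$ and
\begin{align}
b^i&=-d\phi^i, & q&=-d\psi-\tfrac12(\phi^1d\phi^2-\phi^2d\phi^1),\nonumber\\
\Theta^i&=F^{P_i}+\phi^iT, & Z&=F^Q+\phi^1R^2-\phi^2R^1 .
\end{align}
Then (\ref{omegap}) becomes $dS_{ab}F^aF^b$, with
\begin{equation}
S_{ab}F^aF^b=-\varepsilon_{ijl}F^{P_i}R^j\phi^l+2\phi^3TF^Q-2\psi\,TR^3
+\phi^3T(\phi^1R^2-\phi^2R^1).
\end{equation}
The scalars transform as $\delta\phi^i=\epsilon^{K_i}$ and $\delta\psi=\epsilon^Q+\frac12(\phi^1\epsilon^{K_2}-\phi^2\epsilon^{K_1})$. One finds that (\ref{dhr}) holds with
\begin{equation}
C_{c,ab}\,\epsilon^cF^aF^b=-\varepsilon_{ijl}F^{P_i}R^j\epsilon^{K_l}
+2\epsilon^{K_3}TF^Q-2\epsilon^QTR^3 ,
\end{equation}
which vanishes for $\epsilon=F$, as required. Since $M$ is contractible, $m'$ is equivalent to the de~Wit-Hull-Ro\v{c}ek term with these data.

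Suppose that $\omega'=d\eta$. Here $\eta$ is a polynomial of degree four in $b,q,R,Z,T,\Theta$ that obeys (\ref{invar}). Modulo $T$, the differential preserves the degree in $\Theta$. As before, (\ref{invar}) excludes all terms linear in $\Theta$ and free of $R$ and $T$. By degree, the part of $\eta$ linear in $\Theta$ is then a combination of the $\Theta^iR^j$ modulo $T$, and it contributes nothing to $d\eta$ modulo $T$. This contradicts (\ref{omegap}), and completes the proof of Theorem~\ref{new}.

\section{Gauged Wess-Zumino-Witten Terms}

Let $\varpi$ be a closed, $\g$-invariant $(n+1)$-form on $M$. We work locally, with $M$ contractible, so that $\varpi=dB$ and the WZW Lagrangian is $B$. A gauging of this term is a semi-invariant local $n$-form $L$ that reduces to $B$ for $A=0$.

If $L$ is a gauging, so is $\Pi L\in\cA$, and $d\,\Pi L$ is a closed extension of $\varpi$ in the Cartan complex. Conversely, such an extension gives a gauging through (\ref{trans}). The conditions of \cite{HS,JJMO,Wu,FS} therefore remain necessary when arbitrary local terms are allowed. The same projection shows that $B$ can be made strictly invariant under rigid transformations, by adding a total derivative, if and only if $\varpi$ is the derivative of an invariant form on $M$.

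\begin{theorem}\label{wzw}
Suppose that $H^{n+1}_\g(M)=0$. This holds for all reductive cosets when $n$ is even, and for all cosets when $n=2$. Then a WZW term can be gauged if and only if it can be made strictly invariant under rigid transformations. For every $n\geq3$ there is a coset on which this equivalence fails.
\end{theorem}

If $H^{n+1}_\g(M)=0$, a closed extension of $\varpi$ equals $d\eta$ with $\eta\in\cA_\inv$. Setting $A=dA=0$ in $\eta$ gives an invariant primitive of $\varpi$. The converse is minimal coupling.

For the counterexample, put again $k=n-1$ and enlarge the Galilei algebra by generators $X$, $Y$, $J_i$. The non-zero brackets are
\begin{equation}
[K_i,E]=P_i,\qquad[X,E]=Y,\qquad[X,J_i]=K_i,\qquad[Y,J_i]=P_i .
\end{equation}
This is the semi-direct product of the Heisenberg algebra spanned by $X,E,Y$ with $k$ copies of its three-dimensional representation. We keep the same $\h$, so $M=\R^{2k+2}$. Write
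\begin{equation}
\tilde A=\alpha X+\beta Y+\theta^iJ_i+b^iK_i+\tau E+e^iP_i .
\end{equation}
The gauge transformations are (\ref{gal}), together with $\delta\alpha=\delta\theta^i=0$ and $\delta\beta=s\alpha$. The form $m$ defined by (\ref{term}) is therefore semi-invariant, and it is a gauging of $B=m|_{A=0}$.

For $A=0$ the connection $\tilde A$ is flat:
\begin{equation}
d\alpha=d\theta^i=d\tau=0,\qquad d\beta=-\alpha\tau,\qquad
db^i=-\alpha\theta^i,\qquad de^i+b^i\tau=-\beta\theta^i .
\end{equation}
Substituting in (\ref{omega}) gives
\begin{equation}
\varpi=dB=\alpha\,\beta\,\theta^i\theta^j\,\Sigma_{ji}\neq0 .
\end{equation}

The invariant forms on $M$ are the polynomials in $\alpha,\beta,\theta,b$ annihilated by $\alpha\,\partial/\partial\beta$. They can be written as
\begin{equation}
\eta=\eta_0+\alpha\,\eta_1+\alpha\beta\,\eta_2 ,
\end{equation}
where the $\eta_r$ are polynomials in $\theta$ and $b$. Each $d\eta_r$ is divisible by $\alpha$, and $d(\alpha\beta)=0$. Hence $d\eta=d\eta_0$, which does not contain $\beta$ and cannot equal $\varpi$. This proves the theorem. In four dimensions the example has a twelve-dimensional nilpotent gauge algebra and eight scalars.

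\section{Comments and Conclusions}

The semi-invariant terms of any gauged sigma model are given by (\ref{iso}) and (\ref{exact}). The cokernel of the first map in (\ref{exact}) contains the winding-number terms of \cite{HW1,HW2}. The classes with non-zero image in $H^{n+1}_\g(M)$ generalise the Chern-Simons terms. The conclusions of \cite{HW2} extend to all reductive cosets and, globally, to proper actions on contractible targets. Beyond that range they can fail in even dimensions from four on.

The new terms stay non-trivial if explicit $x$-dependence is allowed. Suppose that $m\in\cA$ equals $I+dt$, where the invariant form $I$ and the form $t$ depend smoothly on $x$. Set the matter fields to zero. Give weight $1$ to each lower index and weight $-1$ to $x$ and $dx$, and keep the weight-zero part of the Taylor expansions in $x$. Then $I$ and $t$ are polynomials in $x$, and the coefficient of a monomial of degree $r$ has weight $r$.

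Let $r>0$ be the highest degree that occurs in $t$, and let $t'$ be the coefficient of a monomial $\mu(x)$ of that degree. Then $dt'$ is invariant, so $t'$ is semi-invariant. No class in (\ref{iso}) has positive weight, so $t'=I'+dt''$ with $I'$ invariant and all terms of weight $r$. Subtracting $\mu I'+d(\mu t'')$ from $t$, and adding $d(\mu I')$ to $I$, removes this monomial and creates only terms of lower degree in $t$. Repeating the step gives an $x$-independent trivialisation.

We have considered off-shell invariance under fixed infinitesimal gauge transformations. Deformations that involve antifields, and quantisation conditions coming from large gauge transformations, have not been treated. Our examples have non-semi-simple gauge algebras. We do not know whether a semi-simple gauge algebra, acting on a non-reductive coset, can give a non-trivial term in even dimensions. For any given pair $(\g,\h)$ and any $n$, this is decided by a finite computation in the complex (\ref{rel}).

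\end{document}
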